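# Eigenfunction expansions of non-self-adjoint elliptic operators beyond the Markus–Matsaev threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a self-adjoint elliptic operator of order $m$ in dimension $d$ be perturbed by an operator of order $q<m$. By the Markus–Matsaev theorem, the root functions form a Riesz basis with parentheses if $m-q\ge d$. We prove that this condition is sharp for differential operators with smooth coefficients, in every even order and every dimension. We also construct Schrödinger operators with no basis with parentheses: on Riemannian tori of every dimension $d\ge3$, on almost every flat torus of dimension $d\ge10$, and on bounded convex Euclidean domains. In contrast, on cubes and rational tori of any dimension, every continuous complex potential gives a Riesz basis with parentheses.

## 1. Introduction

Let $T$ be a Hilbert space operator with compact resolvent. We say that $T$ has a *basis with parentheses* if some linearly independent sequence of its root vectors can be divided into finite groups so that every vector has a unique convergent expansion $\sum f_j$, with $f_j$ in the span of the $j$-th group. If the convergence is unconditional, this is a *Riesz basis with parentheses*. For a finite set $\sigma$ of eigenvalues, $P_\sigma$ denotes the Riesz projection.

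### Known results

Let $G$ be self-adjoint with compact resolvent, and let $\|Su\|\le b\|Gu\|^p\|u\|^{1-p}$ with $0\le p<1$. Markus and Matsaev [MM], [M, Theorem 6.12] proved that $G+S$ has a Riesz basis with parentheses if the eigenvalue counting function of $G$ is $O(t^{1-p})$. Wyss [W] showed that this bound is needed only along a sequence. For an elliptic operator of order $m$ on a compact $d$-manifold and a perturbation of order $q$, both conditions become
$$m-q\ge d. \tag{1}$$
For the Laplacian, this covers bounded potentials only when $d\le2$, and first-order terms only when $d=1$.

When (1) fails, the root functions are still complete (Keldysh) and the expansions are Abel–Lidskii summable; see the surveys [A, Sh]. The known general convergence theorems in this range require perturbations that are small relative to spectral gaps: see [W, Theorem 6.2], [MoS], and the recent work of Mityagin and Siegl [MiS], which covers round spheres. On the standard torus, the gap theorems cover $\|V\|_\infty<1/2$.

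To my knowledge, it was not known whether (1) is sharp for differential operators, or what happens for general large complex potentials on the three-dimensional cube.

### New results

Write $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ and $D=-i\partial$.

**Theorem A.** *Let $m\ge2$ be even, let $0\le q<m$ be an integer, and let $d>m-q$. On $\mathbb T^d$ there are a positive self-adjoint elliptic differential operator $G$ of order $m$ and a differential operator $S$ of order at most $q$, both with smooth coefficients, with the following properties. The eigenvalues of $T=G+S$ are positive and algebraically simple, and*
$$\|P_{\sigma_n}\|\to\infty\quad\text{for every increasing sequence of finite sets }\sigma_n\text{ exhausting the spectrum.} \tag{2}$$
*In particular, $T$ has no basis with parentheses.*

Thus, however the eigenfunctions are ordered and grouped, the expansion of some $L^2$ function diverges.

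**Theorem B.** *In each of the following cases there is a complex potential $V$ such that $-\Delta+V$ has no basis with parentheses.*

* *(a) $\Delta$ is the Laplace–Beltrami operator of a suitable smooth metric on $\mathbb T^d$, for any $d\ge3$. Here $V\in C^\infty$.*
* *(b) $\Delta$ is the Laplacian of almost any flat torus of dimension $d\ge10$. Here $V$ is continuous.*
* *(c) $\Delta$ is the Dirichlet Laplacian in $\Omega=\mathbb D\times\prod_{i=1}^{d-2}(0,L_i)$, where $\mathbb D$ is the unit disc and $d\ge11$, for almost any $(L_i)$. Here $V\in C(\overline\Omega)$.*

Call a flat torus *rational* if, after scaling, its Laplacian is $-Q(D)$ on $\mathbb T^d$ with $Q$ an integer-valued quadratic form. Call a rectangular box *rational* if its squared side lengths are commensurable.

**Theorem C.** *Consider $-\Delta+V$ on a rational torus, or on a rational box with Dirichlet or Neumann conditions. It has a Riesz basis with parentheses*

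* *(a) for every continuous complex $V$, in every dimension;*
* *(b) for every complex $V\in L^\infty$, in dimension three.*

*In case (a), the eigenvalues can be grouped by vertical strips of equal width.*

On a box, continuity is understood up to the boundary. By Theorem B(b), rationality cannot be dropped from Theorem C(a). We do not decide whether the dimensions in B(b) and B(c) can be lowered, or whether those potentials can be smooth.

The counterexamples use triangular perturbations. For periodic operators these go back to Lidskii and Gasymov; see [G, Ma, V].

## 2. Triangular perturbations and linked eigenvalues

Call two eigenvalues *$M$-linked* if every finite $\sigma$ with $\|P_\sigma\|\le M$ contains both or neither. This is an equivalence relation, and an infinite class misses every such $\sigma$. Hence **(2) holds if, for every $M$, there is an infinite class of $M$-linked eigenvalues.**

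Let $\mathcal H=\bigoplus_k\mathcal H_k$ be an orthogonal sum of *sectors* indexed by a lattice. Let $G=\bigoplus G_k$ be self-adjoint with compact resolvent, and let $S$ be $G$-compact. Assume that the block of $S$ from $\mathcal H_k$ to $\mathcal H_{k'}$ vanishes unless $k'-k$ belongs to a given set of *shifts*, and that no nonempty sum of shifts is zero.

Let $\Sigma$ be the set of finite sums of shifts, including $0$. Call a finite set $L\subset\Sigma$ *closed* if $x,y\in\Sigma$ and $x+y\in L$ imply $x\in L$.

**Lemma 1.** *The operators $T=G+S$ and $G$ have the same eigenvalues and algebraic multiplicities. If $L$ is closed, the compression of $P_\sigma$ to $\bigoplus_{x\in L}\mathcal H_{k+x}$ is the Riesz projection, for $\sigma$, of the compression $T_L$ of $T$.*

*Proof.* For $z\notin\sigma(G)$, the compact operator $K=S(z-G)^{-1}$ is the norm limit of its compressions to finitely many sectors. These are nilpotent. A nonzero eigenvalue of $K$ would persist under approximation, so $K$ is quasinilpotent. Therefore
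$$(z-G-tS)^{-1}=(z-G)^{-1}\sum_{j\ge0}t^jK^j\qquad(t\in\mathbb C).$$
The Riesz projections are continuous in $t$, so their ranks are constant. A path of shifts with both ends in $k+L$ stays in $k+L$. Thus the compression of $(z-T)^{-1}$ is $(z-T_L)^{-1}$, and we integrate in $z$. ∎

In particular, suppose $\{0,v\}$ is closed. Let $u\in\mathcal H_k$ and $u'\in\mathcal H_{k+v}$ be unit eigenvectors of $G$ with eigenvalues $E\ne E'$. Then
$$\langle P_\sigma u,u'\rangle=\frac{1_\sigma(E)-1_\sigma(E')}{E-E'}\langle Su,u'\rangle.$$
Consequently
$$|\langle Su,u'\rangle|>M|E-E'|\quad\Longrightarrow\quad E,E'\text{ are }M\text{-linked}. \tag{3}$$

Our Schrödinger examples have double eigenvalues. The second part of the next lemma handles every choice of root vectors for them.

**Lemma 2.** *An operator $T$ with compact resolvent has no basis with parentheses in either of the following cases.*

*(i) Its eigenvalues are algebraically simple and (2) holds.*

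*(ii) It acts in an $L^2$ space and is symmetric for the bilinear form $[f,g]=\int fg$. It is reduced by an orthogonal decomposition $\mathcal H_+\oplus\mathcal H_-\oplus\mathcal H_0$, where $\mathcal H_-$ is the complex conjugate of $\mathcal H_+$. The parts $T_\pm$ have the same algebraically simple spectrum, disjoint from that of $T_0$, and $T_+$ satisfies (2).*

*Proof.* Suppose a basis with parentheses exists. Its partial sum projections $Z_n$ are uniformly bounded. By completeness, its members in any given root subspace span that subspace. So $Z_n$ acts as a projection on every root subspace. This projection is eventually the identity, and for fixed $n$ it vanishes on all but finitely many root subspaces. In case (i), $Z_n=P_{\sigma_n}$ for an exhaustion $(\sigma_n)$, contradicting (2).

In case (ii), let $u_E^\pm$ be the eigenvectors of $T_\pm$. They are complete in $\mathcal H_\pm$. The compressions $Z_n^\pm$ of $Z_n$ satisfy $Z_n^\pm u_E^\pm=a_E^\pm u_E^\pm$. The sum $a_E^++a_E^-$ is the trace of a projection in a two-dimensional space, so it belongs to $\{0,1,2\}$.

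Since $[u_E^+,u_{E'}^-]=0$ for $E\ne E'$, the transpose of $Z_n^-$ maps $u_E^+$ to $a_E^-u_E^+$. Put $R_n=Z_n^++(Z_n^-)^t$. Then $R_n(R_n-I)/2$ is the Riesz projection of $T_+$ for $\{E:a_E^++a_E^-=2\}$. These projections are uniformly bounded and the sets exhaust $\sigma(T_+)$, contradicting (2). ∎

## 3. Theorem A for $d=2$, $q=m-1$

This case has an explicit example, based on overlapping resonances in the spirit of Chirikov's criterion. With $\vartheta=(\sqrt2,\sqrt3)$, put
$$G=(1+|D+\vartheta|^2)^{m/2},\qquad S=\Big(e^{-ix_1}+\sum_{j\ge1}e^{-j^3}e^{i(j^2x_1+jx_2)}\Big)D_2^{m-1}.$$
The sectors are $\mathbb Ce^{ik\cdot x}$, and the eigenvalues $G(k)$ are distinct. The shifts are $v_0=(-1,0)$ and $v_j=(j^2,j)$. No shift is a sum of two or more shifts, by strict superadditivity of $j^2$. So every $\{0,v_j\}$ is closed.

Given $M\ge1$, fix $j>2^mmM$. Since $jv_j+(j^3+j)v_0=j(-1,j)$, there is an infinite lattice path with steps $v_0,v_j$ at bounded distance from the ray through $(-1,j)$. Along it,
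$$k\cdot v_j=O(1),\qquad |k\cdot v_0|\le |k|/j+O(1),$$
and eventually $k_2\ge|k|/2$. For fixed $v$,
$$G(k+v)-G(k)=m|k|^{m-2}k\cdot v+O(|k|^{m-2}).$$
The matrix elements of $S$ for the two steps are $k_2^{m-1}$ and $e^{-j^3}k_2^{m-1}$. By (3), all sufficiently late steps are $M$-links. This proves (2).

## 4. Theorem A for $d\ge3$, $q=m-d+1$

We build an operator $G$ whose eigenvalues form long, almost degenerate levels. One term of $S$ turns each level into an approximate Jordan chain. A second, rapidly decaying term couples the end of one chain to the interior of another, where the coupling is amplified exponentially.

Set
$$r=d-2,\qquad a=2^{1/(r+1)},\qquad\text{so that }q=m-r-1.$$
We use two Diophantine bounds. For nonzero integer vectors $x$,
$$\Big|\sum_{j=0}^{r}x_ja^j\Big|\ge c|x|^{-r},\qquad \Big|\sum_{j=0}^{r-1}x_ja^j\Big|\ge c|x|^{-(r-1)-1/4}. \tag{4}$$
The first follows by taking the norm of an algebraic integer. The second is a case of Schmidt's theorem [Sc] on linear forms with real algebraic coefficients, and is trivial for $d=3$.

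Below, $N$ is a large parameter. The positive constants $c,C$ may depend on previously fixed data, but not on $N$.

### 4.1. An exactly solvable model

For $\mu,\nu,b>0$, consider the Pöschl–Teller equations
$$-f''+\Big(\frac{\mu^2-\frac14}{\cos^2y}+\frac{\nu^2-\frac14}{\sin^2y}\Big)f=(2n+\mu+\nu+1)^2f\quad\text{on }(0,\tfrac\pi2),$$
$$-g''+\frac{b^2-\frac14}{\cos^2y}\,g=(n+b+\tfrac12)^2g\quad\text{on }(-\tfrac\pi2,\tfrac\pi2).$$
They have real solutions $f_n^{\mu,\nu}$ and $g_n^b$, $n\ge0$, forming orthonormal bases [Sz, Ch. IV]. Here $g_n^b$ is $\cos^{b+1/2}y$ times a polynomial in $\sin y$, and
$$f_n^{\mu,\nu}=\sqrt2\,\cos^{\mu+1/2}y\;\sin^{\nu+1/2}y\;J_n^{\mu,\nu}(\cos^2y).$$
The $J_n^{\mu,\nu}$ are the orthonormal polynomials for the weight $t^\mu(1-t)^\nu$ on $[0,1]$. Their leading coefficients satisfy
$$(\kappa_n^{\mu,\nu})^{-2}=\frac{n!\,\Gamma(n+\mu+1)\Gamma(n+\nu+1)\Gamma(n+\mu+\nu+1)}{\Gamma(2n+\mu+\nu+1)\Gamma(2n+\mu+\nu+2)}.$$
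Pairing $tJ_{n-1}^{\mu+2,\nu}$ with $J_n^{\mu,\nu}$ gives
$$\langle f_n^{\mu,\nu},f_{n-1}^{\mu+2,\nu}\rangle^2=\Big(\frac{\kappa_{n-1}^{\mu+2,\nu}}{\kappa_n^{\mu,\nu}}\Big)^2=\frac{n(n+\nu)}{(n+\mu+1)(n+\mu+\nu+1)}. \tag{5}$$

Let $h_1$ be the first operator above, in the variable $y_1$, and put
$$h_j=D_j^2+\frac{a^2h_{j-1}-\frac14}{\cos^2y_j}\qquad(2\le j\le r).$$
The *model* $h=h_r$ acts on $\mathcal B=(0,\frac\pi2)\times(-\frac\pi2,\frac\pi2)^{r-1}$. It has the orthonormal basis of eigenfunctions
$$F=f_{n_1}^{\mu,\nu}(y_1)\prod_{j=2}^r g_{n_j}^{a\Lambda_{j-1}}(y_j),\qquad \Lambda_1=2n_1+\mu+\nu+1,\quad \Lambda_j=a\Lambda_{j-1}+n_j+\tfrac12,$$
with eigenvalues $\Lambda_r^2$. Written out,
$$h=\sum_jD_j\rho_jD_j+\alpha\mu^2+\beta\nu^2+U_0,$$
where
$$\rho_j=\prod_{i>j}\frac{a^2}{\cos^2y_i},\qquad \alpha=\frac{\rho_1}{\cos^2y_1},\qquad\beta=\frac{\rho_1}{\sin^2y_1}.$$
The function $U_0$ is independent of $\mu,\nu$ and satisfies $|U_0|\le C(\alpha+\beta)$. The function $\alpha+\beta$ tends to infinity at $\partial\mathcal B$. It attains its minimum $\varkappa=4a^{2r-2}$ only at $y^*=(\frac\pi4,0,\dots,0)$.

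### 4.2. The operator $G$

Regard $\mathcal B$ as a subset of $\mathbb T^r$, and let $O_s$ be the ball of radius $s$ about $y^*$. Choose $\chi\in C_c^\infty(O_{0.7})$ with $0\le\chi\le1$ and $\chi=1$ on $O_{0.5}$. Put
$$\tilde\rho_j=\chi\rho_j+1-\chi,\qquad\tilde\alpha=\chi\alpha+(1-\chi)\varkappa,\qquad\tilde\beta=\chi\beta+(1-\chi)\varkappa.$$
On $\mathbb T^r$ define
$$H(\mu,\nu)=\sum_jD_j\tilde\rho_jD_j+\tilde\alpha\mu^2+\tilde\beta\nu^2+\chi U_0+U_1.$$
Here $U_1$ is real, smooth and supported in a fixed closed ball $O'\subset O_{0.5}\setminus\overline{O_{0.3}}$.

We choose $U_1$ so that:

> (S) For $\mu\in\frac23\mathbb Z$ and $\nu\in\frac{2a}3\mathbb Z$, each $H(\mu,\nu)$ has simple spectrum. The spectra belonging to different pairs $(\mu^2,\nu^2)$ are disjoint.

This is the genericity argument of Albert [Al]. Property (S) consists of countably many open conditions, so by Baire's theorem it suffices to show that each is dense.

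Let $f_1,f_2$ be real orthonormal eigenfunctions for a multiple eigenvalue. By unique continuation, $f_1f_2\not\equiv0$ on $O'$. Adding a small cut-off multiple of $f_1f_2$ splits the eigenvalue to first order. Finitely many repetitions make any given eigenvalue simple.

Next suppose that equal simple eigenvalues of two of the operators cannot be separated to first order. Then their normalized eigenfunctions have equal squares on $O'$. Subtracting the equations gives $\alpha(\mu^2-\mu'^2)+\beta(\nu^2-\nu'^2)=0$ on an open set, so the two pairs coincide. This proves that (S) can be achieved.

On $\mathbb T^d=\mathbb T^r_y\times\mathbb T^2_\theta$, let
$$H=H\big(2(D_{\theta_1}+\tfrac13),\,2a(D_{\theta_2}+\tfrac13)\big),\qquad G=(H+c_*)^{m/2},$$
with $c_*$ chosen so that $H+c_*\ge1$. This is an elliptic differential operator. Its sectors are $e^{ik\cdot\theta}L^2(\mathbb T^r)$, $k\in\mathbb Z^2$, and we identify each with $L^2(\mathbb T^r)$. In sector $k$,
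$$\mu=2(k_1+\tfrac13),\qquad\nu=2a(k_2+\tfrac13).$$
By (S), the spectrum of $G$ is simple.

Give a model eigenfunction in sector $k$ the *label*
$$\ell=(N,k_2,n_2,\dots,n_r),\qquad N=k_1+n_1.$$
Its value of $\Lambda_r$ depends only on the label:
$$\Lambda(\ell)=\omega\cdot\ell+\text{const},\qquad\omega=(2a^{r-1},2a^r,a^{r-2},\dots,a,1).$$
For $r=1$, only the first two coordinates are present.

Fix a small $\varepsilon>0$. Call $\ell$ *admissible* if $|ak_2/N-1|<\varepsilon$ and $\varepsilon N<n_j<2\varepsilon N$ for $j\ge2$. Let $F_{\ell,n}$ be the model eigenfunction with label $\ell$ and $n_1=n$, extended by zero. It belongs to sector $(N-n,k_2)$. Put $E(\ell)=(\Lambda(\ell)^2+c_*)^{m/2}$.

**Lemma 3.** *Let $\ell$ be admissible, $|n|\le\varepsilon N$, and $k=(N-n,k_2)$. If $n<0$, then $G_k$ has no eigenvalue within $cN^{q+3/4}$ of $E(\ell)$. If $n\ge0$, it has exactly one, $E_{\ell,n}$. This eigenvalue and a real unit eigenfunction $u_{\ell,n}$ satisfy*
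$$E_{\ell,n}=E(\ell)+O(N^{-\infty}),\qquad\|u_{\ell,n}-F_{\ell,n}\|=O(N^{-\infty}).$$

*Proof.* Write $\Lambda=\Lambda(\ell)$. All labels in sector $k$ have the same $k_2$. By the second bound in (4), all model eigenvalues in this sector with label different from $\ell$ are at distance at least $\delta=cN^{7/4-r}$ from $\Lambda^2$. The label $\ell$ occurs once if $n\ge0$ and does not occur otherwise.

We have $\mu,\nu=2N(1+O(\varepsilon))$ and $\Lambda^2=4\varkappa N^2(1+O(\varepsilon))$. For small $\varepsilon$, the potentials of both $h$ and $H(\mu,\nu)$ therefore exceed $\Lambda^2+cN^2$ outside $O_{0.1}$.

Let $f$ be a real unit eigenfunction of either operator, with eigenvalue $\lambda\le\Lambda^2+\delta$. Write $U$ and $\rho_j$ for the potential and coefficients of that operator. For a cutoff $\zeta$ that vanishes on $O_{0.1}$ and equals $1$ outside $O_{0.2}$,
$$\int\sum_j\rho_j|\partial_j(\zeta f)|^2+\int(U-\lambda)\zeta^2f^2=\int\sum_j\rho_j|\partial_j\zeta|^2f^2.$$
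There are no boundary terms, since the model eigenfunctions vanish to high order on $\partial\mathcal B$. Iterating with nested cutoffs gives $f=O(N^{-\infty})$ in $H^1$ outside $O_{0.2}$.

The two operators agree on $O_{0.3}$. So cutting off $f$ produces an approximate eigenfunction of the other operator, with error $O(N^{-\infty})$. If $n\ge0$, this gives an eigenvalue $\Lambda^2+O(N^{-\infty})$ of $H(\mu,\nu)$.

Conversely, take a real unit eigenfunction of $H(\mu,\nu)$ with eigenvalue within $\delta/2$ of $\Lambda^2$. Cut it off and expand it in the model basis. This forces $n\ge0$ and shows that it equals $\pm F_{\ell,n}+O(N^{-\infty})$. Two such eigenfunctions cannot be orthogonal. Finally, $N^{m-2}\delta=cN^{q+3/4}$. ∎

### 4.3. A path of labels

**Lemma 4.** *There are vectors $v^i=(\eta_i,-p_i,\dots)\in\mathbb Z^{r+1}$, $i\ge1$, and a sequence of admissible labels with $N\to\infty$, such that:*

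*(i) $p_i\ge1$, $\;p_{i+1}\ge(1+c)p_i$, $\;p_i/2\le\eta_i\le2p_i$, and $|\omega\cdot v^i|\le Cp_i^{-r}$;*

*(ii) any two consecutive labels are, in some order, $\ell$ and $\ell+v^i$ for some $i$, and both have first coordinate in $[4p_i/\varepsilon,\,Cp_i]$.*

*Proof.* Let $\ell^*=(1,1/a,\frac32\varepsilon,\dots,\frac32\varepsilon)$ and $v^*=(a,-1,0,\dots,0)$, so that $\omega\cdot v^*=0$. Let $\pi$ be the projection onto $\omega^\perp$ along $\ell^*$. For $R\ge1$ put
$$\|x\|_R=\max(|\pi x|/R,\;R^r|\omega\cdot x|).$$
The volume of the unit ball is independent of $R$, and $|x|\le CR\|x\|_R$. By (4), nonzero integer vectors have $\|x\|_R\ge c$.

Minkowski's second theorem therefore gives a basis $b_1,\dots,b_{r+1}$ of $\mathbb Z^{r+1}$ with $\|b_j\|_R\le C$; see [C, Chs. V, VIII]. Hence every point is at bounded $\|\cdot\|_R$-distance from the lattice. By Cramer's rule, the coordinates of any $x$ in this basis are $O(\|x\|_R)$.

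Choose a lattice vector $b_0$ at bounded $\|\cdot\|_R$-distance from $KRv^*$, where $K$ is a large constant. Put
$$\mathcal J_R=\{b_0,\;2b_0+b_1,\;\dots,\;(r+2)b_0+b_{r+1}\}.$$
The $j$-th element is $jKRv^*+O(R)$, with a constant independent of $K$. Its scalar product with $\omega$ is $O(R^{-r})$. Let $R$ run over the powers of $2r+4$, and list the elements of all the $\mathcal J_R$ in order. For large $K$, this gives (i). Moreover, a lattice vector of bounded $\|\cdot\|_R$-norm is a sum of boundedly many elements of $\pm\mathcal J_R$.

Let $K'$ be another large constant. Subdivide each segment $\{t\ell^*:K'R\le t\le K'(2r+4)R\}$ with spacing at most $R^{-r}$ in $t$. Near each division point choose a lattice point at bounded $\|\cdot\|_R$-distance. The norms for consecutive $R$ are uniformly equivalent, so one choice serves at a common endpoint.

Join consecutive chosen points by boundedly many steps from $\pm\mathcal J_R$. The resulting path stays within Euclidean distance $CR$ of the segment, with $C$ independent of $K'$. For large $K'$, all its points are admissible and (ii) holds. ∎

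Call a pair $(\ell,\ell')=(\ell,\ell+v^i)$ as in (ii) a *step of type $i$*. For such a step $N\asymp p_i$, and there are at most $Cp_i^{r+1}$ steps of type $i$. Set
$$s_i=\lceil\sqrt{p_i}\,\rceil,\qquad\tau_i=\lfloor p_i^{1/3}\rfloor.$$
The perturbation will be
$$S=Ae^{i\theta_1}D_{\theta_2}^q+\sum_{j\ge1} w_j(y)e^{i(s_j\theta_1-p_j\theta_2)}, \tag{6}$$
with $A>0$ and $w_j$ chosen below. Its shifts are $(1,0)$ and the $(s_j,-p_j)$.

The set $\{0,(1,0)\}$ is closed. For large $i$, so is
$$L_i=\{(t,0):0\le t\le\tau_i\}\cup\{(s_i+t,-p_i):0\le t\le\tau_i\}.$$
Indeed, a sum of shifts with second coordinate $-p_i$ that does not use $(s_i,-p_i)$ has first coordinate at least
$$p_i/\sqrt{p_{i-1}}\ge(1+c)\sqrt{p_i}>s_i+\tau_i.$$

In the next two subsections we consider a step of large type $i$ and drop the index $i$.

### 4.4. Overlap of eigenfunctions

**Lemma 5.** $\|F_{\ell,0}F_{\ell',\eta-s}\|_{L^1}\ge cN^{-1/4}$.

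*Proof.* Let $f$ be one of the one-dimensional factors, with equation $-f''+Uf=\lambda f$. Then $U$ is positive and convex, and $\lambda\le CN^2$. Suppose that the interval $I=\{\lambda-U\ge c_0N^2\}$ is nonempty, for a fixed $c_0>0$. We claim that
$$|f|\ge c\text{ on at least two thirds of any interval }J\subset I\text{ with }|J|\ge1/N. \tag{7}$$

Let $y_0$ minimize $U$, and put $\mathcal E=f'^2+(\lambda-U)f^2$. Since $\mathcal E'=-U'f^2$, the function $\mathcal E$ is maximal at $y_0$. Integration by parts and convexity give
$$2\int f'^2=\int\mathcal E=\int(y-y_0)U'f^2\ge\lambda-U(y_0)-\int f'^2.$$
Thus $\mathcal E(y_0)\ge cN^2$. The interval $I$ stays away from the singular endpoints, so $|U'|\le CN^2$ and $|\mathcal E'|\le C\mathcal E$ on $I$. Hence $f^2+N^{-2}f'^2\ge c$ on $I$.

Divide $J$ into intervals of length between $1/N$ and $2/N$, and rescale each to $[0,1]$. Functions with $|g''|\le C|g|$ and $g(0)^2+g'(0)^2=1$ form a precompact family in $C^1[0,1]$, whose limits have only simple zeros. So the measure of $\{|g|<t\}$ tends to zero with $t$, uniformly in the family. This proves (7).

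For $j\ge2$, admissibility gives $n_j\ge\varepsilon N$. Thus (7) applies to both factors in the variable $y_j$ on a fixed interval about $0$. Their product has $L^1$ norm at least $c$.

For $j=1$, let $\mu,\nu$ be the parameters of $F_{\ell,0}$. The ground state $f_0^{\mu,\nu}$ is maximal at the point $\bar y$ with $\tan^2\bar y=(\nu+\frac12)/(\mu+\frac12)$. Its logarithm has second derivative at most $-cN$ everywhere, and at least $-CN$ near $\bar y$. Hence $f_0^{\mu,\nu}\ge cN^{1/4}$ for $|y-\bar y|\le N^{-1/2}$.

The other factor has parameters $\mu+2s$ and $\nu-2ap$. Its eigenvalue is $\lambda=(\mu+\nu+2\eta-2ap+1)^2$, and its potential satisfies
$$U(\bar y)=(\mu+\nu)\big(\mu+\nu-4ap+4a^2p^2/\nu\big)+O(N^{3/2}).$$
Since $\eta\ge p/2$ and $cN\le p\le\varepsilon N/4$,
$$\lambda-U(\bar y)\ge(\mu+\nu)(4\eta-4a^2p^2/\nu)-O(N^{3/2})\ge cN^2.$$
So (7) applies on $|y-\bar y|\le N^{-1/2}$. The product of the two factors in $y_1$ thus has $L^1$ norm at least $cN^{-1/4}$. ∎

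### 4.5. Amplification

Put $k=(N,k_2)$ and $E=E_{\ell,0}$. For $0\le t\le\tau$, let
$$u_t=u_{\ell',\eta-s-t},\qquad E_t=E_{\ell',\eta-s-t}.$$
The function $u_t$ belongs to sector $k+(s+t,-p)$. By Lemmas 3 and 4 and formula (5),
$$0<|E-E_t|\le CN^q,\qquad|\langle u_{t+1},u_t\rangle|\ge\gamma>0,$$
with $C,\gamma$ independent of $A$.

Write $b=Ak_2^q$ and $b'=A(k_2-p)^q$. Define
$$R_t=(E-G_{k+(t,0)})^{-1}\quad(t\ge1),\qquad R'_t=(E-G_{k+(s+t,-p)})^{-1}\quad(t\ge0).$$
By Lemma 3, the operator $R_t$ and the restriction of $R_t'$ to $u_t^\perp$ have norm $O(N^{-q-3/4})$.

The compression $T_L$ to the two rows $k+L_i$ has the eigenvector $(\phi,\psi)$, with eigenvalue $E$, given by
$$\phi_0=u_{\ell,0},\qquad\phi_t=bR_t\phi_{t-1},\qquad\psi_t=R'_t(b'\psi_{t-1}+w\phi_t),\qquad\psi_{-1}=0.$$
Here $\|\phi_t\|\le(CN^{-3/4})^t$, so $\|\phi\|\le2$.

**Lemma 6.** *One can choose $A$ and the $w_i$ so that (6) has smooth coefficients and $\|\psi\|\to\infty$ as $i\to\infty$, uniformly over the steps of type $i$.*

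*Proof.* Define real functions $\xi_\tau=R'_\tau u_\tau$ and $\xi_t=b'R'_t\xi_{t+1}$. Then
$$\langle\psi_\tau,u_\tau\rangle=\int w\sum_{t=0}^\tau\phi_t\xi_t. \tag{8}$$
Write $\xi_t=z_t(u_t+\epsilon_t)$ with $\epsilon_t\perp u_t$. Initially $\epsilon_\tau=0$ and $|z_\tau|\ge cN^{-q}$. If $\|\epsilon_{t+1}\|\le\gamma/2$, then
$$|z_t|\ge\frac{\gamma b'}{2|E-E_t|}|z_{t+1}|,\qquad \|z_t\epsilon_t\|\le Cb'N^{-q-3/4}|z_{t+1}|.$$
Fix $A$ so large that the fraction is always at least $2$. Downward induction gives $\|\epsilon_t\|\le CN^{-3/4}$ and $|z_t|\ge2|z_{t+1}|$. In particular, $|z_0|\ge c2^\tau N^{-q}$.

The function $\Phi=z_0^{-1}\sum_t\phi_t\xi_t$ does not depend on $w$. In $L^1$ it equals $F_{\ell,0}F_{\ell',\eta-s}+O(N^{-3/4})$. By Lemma 5,
$$\|\Phi\|_1\ge cN^{-1/4}.$$
The recursions bound $\|G\phi_t\|$ and $\|G\xi_t\|/|z_0|$ by a power of $N$. Ellipticity then gives $\|\nabla\Phi\|_1\le N^C$. Approximating $\Phi$ in $L^1$ by a Fejér mean, we obtain a constant $C_1$ such that $\Phi$ has a Fourier coefficient of modulus at least $p^{-C_1}$ at a frequency of size at most $p^{C_1}$.

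Take
$$w(y)=2^{-\tau/2}\sum_{x\in\mathbb Z^r,\ |x|\le p^{C_1}}\zeta_xe^{ix\cdot y},$$
with the $\zeta_x$ independent and uniformly distributed in the unit disc. Conditioning on all but one of them shows that
$$\mathbb P\Big(\Big|\int w\Phi\Big|\le2^{-\tau/2}p^{-C_1-r-1}\Big)\le p^{-2r-2}.$$
There are only $O(p^{r+1})$ steps of this type, so some choice avoids all these events. By (8), $\|\psi\|\ge2^{\tau/2}p^{-C}$ for all of them.

Make this choice for all large $i$, and put $w_i=0$ otherwise. Since $2^{-\tau_i/2}$ decays faster than every power of $p_i$, the series in (6) converges in $C^\infty$. ∎

### 4.6. Proof of (2)

Fix $M$. We first link the eigenvalues with a common admissible label. For $1\le n\le\varepsilon N$, Lemma 3 gives $E_{\ell,n}-E_{\ell,n-1}=O(N^{-\infty})$. By (5), the corresponding matrix element of $S$ has modulus at least $cN^{q-1/2}$. By (3), all the $E_{\ell,n}$ with $0\le n\le\varepsilon N$ are $M$-linked once $N$ is large.

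Now take a step $(\ell,\ell')$ of large type and a finite set $\sigma$ with $\|P_\sigma\|\le M$. Let $\iota=1_\sigma(E)$, and let $\iota'$ be the common value of $1_\sigma(E_{\ell',n})$. With respect to the two rows, the compressions of $T$ and $P_\sigma$ are
$$T_L=\begin{pmatrix}T_1&0\\ w&T_2\end{pmatrix},\qquad P_L=\begin{pmatrix}P_1&0\\X&P_2\end{pmatrix},\qquad\|P_L\|\le M.$$
By Lemma 1, $P_2$ is the Riesz projection of $T_2$ for $\sigma$, and $X\phi+P_2\psi=\iota\psi$.

On the circle $|z-E|=N^{q+1/2}$, Lemma 3 and a Neumann series give $\|(z-T_2)^{-1}\|\le1$. Let $\Pi$ be the Riesz projection of $T_2$ for this circle. The enclosed eigenvalues are exactly the $E_t$, so $P_2\Pi=\iota'\Pi$. Also, $\psi=(E-T_2)^{-1}w\phi$, and therefore
$$(I-\Pi)\psi=\frac1{2\pi i}\oint\frac{(z-T_2)^{-1}w\phi}{z-E}\,dz.$$
This vector has norm at most $2\|w\|_\infty\le C$. Consequently
$$|\iota-\iota'|\,\|\psi\|=\|X\phi+(P_2-\iota')(I-\Pi)\psi\|\le C(M+1).$$
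By Lemma 6, $\iota=\iota'$ once the type exceeds a bound depending only on $M$.

Thus the eigenvalues $E_{\ell,0}$ along a tail of the path of Lemma 4 are all $M$-linked. This proves (2).

### 4.7. Completion of Theorems A and B(a)

*Theorem A.* We have treated the dimension $d_0=m-q+1$. In each case $G=H_+^{m/2}$, where $H_+\ge1$ has order two and simple spectrum. For $d>d_0$, add variables $z\in\mathbb T^{d-d_0}$, keep $S$, and replace $H_+$ by
$$H_++t(|D_z+\vartheta|^2-|\vartheta|^2).$$
Choose the $\vartheta_j\in(0,\frac12)$ rationally independent together with $1$. The spectrum is then simple for all but countably many $t>0$. Functions independent of $z$ form a reducing subspace on which we recover the previous operator, so (2) persists. Lemmas 1 and 2(i) finish the proof. ∎

*Theorem B(a).* Take $d=3$, $m=2$, $q=0$, so that (6) is a smooth potential. Let $\theta$ now range over the two-torus whose frequency lattice is
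$$\Gamma=\mathbb Z^2+\mathbb Z(\tfrac13,\tfrac13).$$
Consider
$$T=H(2D_{\theta_1},2aD_{\theta_2})+c_*+S.$$
The cosets $\pm(\frac13,\frac13)+\mathbb Z^2$ and $\mathbb Z^2$ give reducing subspaces $\mathcal H_\pm$ and $\mathcal H_0$. The part $T_+$ is unitarily equivalent to the operator just constructed.

If $k\in\Gamma\setminus\mathbb Z^2$ and $k'\in\Gamma$ have the same squared coordinates, then $k'=\pm k$. So (S) and Lemma 1 give the spectral hypotheses of Lemma 2(ii). For $d>3$, add $-t\Delta_z$ on $\mathbb T^{d-3}$ and put all nonzero $z$-modes into $\mathcal H_0$. The hypotheses persist for all but countably many $t>0$.

Finally, $T$ has the form $-\sum\partial_ig^{ij}\partial_j+V_0$ for a smooth metric $g$ on a $d$-torus. Conjugation by $(\det g_{ij})^{1/4}$ makes it unitarily equivalent to $-\Delta_g+V$ with $V$ smooth. ∎

## 5. Flat examples: Theorem B(b) and B(c)

In high dimension the eigenvalues are dense enough to use (3) alone. Let $n\ge9$ and put $t_j=j^{5/11}$, so that $t_{j+1}-t_j\le j^{-6/11}$.

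We need the following consequence of the Salem–Zygmund inequality [Ka, Ch. 6]. Suppose $v_j\in\mathbb Z^n$ and $|v_j|\le Cj$. For each $v$ that occurs, put $c_v=\max\{j^{-0.52}:v_j=v\}$. Then signs can be chosen to make either of the series
$$\sum_v\pm c_ve^{iv\cdot x},\qquad\sum_v\pm c_v\prod_i\cos(v^{(i)}x_i) \tag{9}$$
represent a continuous function. Indeed, the terms that first occur for $2^h\le j<2^{h+1}$ can be given total supremum norm $O(\sqrt h\,2^{-0.02h})$.

### Proof of B(b)

Let $n=d-1$, and write $-\Delta=Q(D)$ with
$$Q(l,k)=\alpha_0l^2+Q'(k+l\vartheta),\qquad(l,k)\in\mathbb Z\times\mathbb Z^n.$$
Every positive definite form can be written in this way. Fix $\alpha_0$, $Q'$ and $l\in\{1,4\}$. Following Kendall [Ke], we average over $\vartheta\in[0,1]^n$.

The condition $|Q(l,k)-t_j|\le j^{-6/11}$ places $k+l\vartheta$ in an ellipsoidal shell. Its radius is $R\asymp j^{5/22}$, its thickness is $\delta\asymp j^{-6/11}/R$, and its volume is
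$$\mathcal V_j\asymp R^{n-1}\delta\ge cj^{23/22}.$$
The number of such $k$ has mean $\mathcal V_j$. By Parseval's identity and the Fourier decay of spheres and balls, its variance is at most
$$CR^{n-1}\sum_{0\ne\xi\in\mathbb Z^n}|\xi|^{1-n}\min(\delta,|\xi|^{-1})^2\le C\mathcal V_j.$$
The shell is therefore empty with probability $O(1/\mathcal V_j)$, which is summable.

By Borel–Cantelli and Fubini, for almost every $Q$ and all large $j$ there is $k^j$ with
$$Q(l_j,k^j)=t_j+O(j^{-6/11}),$$
where $l_j=1$ for even $j$ and $l_j=4$ for odd $j$. Almost every $Q$ also takes equal values on integer vectors only when they agree up to sign.

Let $V=e^{3ix_0}w(x)$, where $w$ is the first series in (9) with $v_j=(-1)^j(k^{j+1}-k^j)$. Define $\mathcal H_\pm$ and $\mathcal H_0$ by $l\equiv\pm1,0\pmod3$. On $\mathcal H_+$, take the sectors $l=\text{const}$. There is a single shift, so (3) applies.

Consecutive eigenvalues in our sequence differ by $O(j^{-6/11})$. Their matrix element has modulus at least $j^{-0.52}$. Since $6/11>0.52$, they are eventually $M$-linked for every $M$. Lemma 2(ii) applies. ∎

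### Proof of B(c)

Let $n=d-2$ and rescale the box to $(0,\pi)^n$. Its eigenfunctions are $\varphi_k=\prod\sin k_ix_i$. Its eigenvalues are $Q_\alpha(k)=\sum\alpha_ik_i^2$, where $\alpha_i=\pi^2/L_i^2$.

*Claim.* For almost every $\alpha$, every nonempty open cone in $(0,\infty)^n$ contains, for all large $E$, an integer vector $k$ with $|Q_\alpha(k)-E|\le E^{-6/5}$.

We use an averaged Davenport–Heilbronn argument. Let $\alpha$ be uniformly distributed in a compact box in $(0,\infty)^n$. Fix another such box $\prod I_i$ with rational vertices. Let $\mathfrak m$ be the sum of the unit masses at $Q_\alpha(k)$ over integer $k\in\lambda\prod I_i$.

The Fourier transform $\widehat{\mathfrak m}(t)$ is a product of $n$ independent exponential sums. Majorizing the density of $\alpha_i$ by a smooth function bounds the mean square of each sum by
$$C\sum_{k,k'\in\lambda I_i}(1+|t||k^2-k'^2|)^{-2}\le C\min(\lambda^2,\lambda+|t|^{-1}).$$
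Hence
$$\mathbb E|\widehat{\mathfrak m}(t)|\le C\lambda^{n/2}+C\min(\lambda^n,|t|^{-n/2}).$$

Put $K_\delta(x)=\delta^{-1}(1-|x|/\delta)_+$, and take $\delta=\lambda^{-2.45}$ and $\delta'=\lambda^{3/2}$. Since
$$|\widehat K_\delta(t)-\widehat K_{\delta'}(t)|\le C\min\big((\delta't)^2,\,1,\,(\delta t)^{-2}\big),$$
Fourier inversion gives
$$\mathbb E\|(K_\delta-K_{\delta'})*\mathfrak m\|_\infty\le C\lambda^{n/2}/\delta+C\delta'^2\lambda^{n-6}\le C\lambda^{n-2.05}.$$
Along $\lambda=e^{\sqrt h}$, $h\in\mathbb N$, this norm is therefore $o(\lambda^{n-2})$ almost surely.

Suppose $E/\lambda^2$ is close to the value of $Q_\alpha$ at the centre of $\prod I_i$. Counting lattice points in a shell of thickness comparable to $\lambda^{1/2}$ gives $K_{\delta'}*\mathfrak m(E)\ge c\lambda^{n-2}$. Thus $K_\delta*\mathfrak m(E)>0$. Consecutive values of $\lambda$ have ratio tending to $1$, and there are countably many rational boxes. The claim follows.

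Fix such an $\alpha$. Choose distinct points $\xi^0,\xi^1\in(0,\infty)^n$ on $\{Q_\alpha=1\}$ with equal last coordinates. Among the $2^n$ vectors $(|\xi_i^0\pm\xi_i^1|)_i$, none is zero, and only the one with all signs positive is parallel to $\xi^0+\xi^1$.

Let $\chi_l$ be the lowest Dirichlet eigenfunction of the disc with angular momentum $l$, and let $\lambda_l$ be its eigenvalue. With $l_j$ as above, the claim provides $k^j$ such that
$$\lambda_{l_j}+Q_\alpha(k^j)=t_j+O(j^{-6/11}).$$
We take the $k^j$ alternately in thin cones about $\xi^0$ and $\xi^1$.

Let $w$ be the second series in (9), with $v_j=k^j+k^{j+1}$ and $j$ large. Put $V=z^3w(x)$, where $z$ is the complex coordinate in $\mathbb D$. If the cones are thin enough, only one of the $2^n$ cosine terms of $\varphi_{k^j}\varphi_{k^{j+1}}$ occurs in $w$. Also $\langle z^3\chi_1,\chi_4\rangle\ne0$, since the radial parts are positive. The matrix elements between consecutive eigenfunctions therefore have modulus at least $cj^{-0.52}$. As before, (3) gives (2) on the subspace $l\equiv1\pmod3$.

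By Siegel's theorem [Wa, §15.28], Bessel functions of distinct nonnegative integer orders have no common positive zero. So, for almost every $\alpha$, the only multiplicities of the Dirichlet Laplacian in $\Omega$ come from $l\leftrightarrow-l$. Lemma 2(ii) applies. ∎

## 6. Rational tori and boxes: Theorem C

We use the following case of [W, Corollary 2.4, Proposition 3.7, Lemma 5.3].

> Let $H\ge0$ have compact resolvent and let $V$ be bounded. Suppose that $x_{j+1}-x_j\ge c>0$, that $\operatorname{dist}(x_j,\sigma(H))\ge c$, and that $(H+V-z)^{-1}$ is uniformly bounded on the lines $\operatorname{Re}z=x_j$. Then the spectral subspaces of $H+V$ for the regions cut out by these lines form a Riesz basis of subspaces.

It suffices to find such lines for $H=Q(D)$ on $\mathbb T^d$, with $Q$ integer-valued. For a rational box, extend $V$ by even reflection to a rational torus. Then restrict the resolvent to functions that are odd, or even, in each variable.

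### Proof of C(a)

We show that, for all real $x_0$ outside a countable set,
$$\sup\{\|(H+V-z)^{-1}\|:\operatorname{Re}z\in x_0+\mathbb Z\}<\infty. \tag{10}$$
We work in $\ell^2(\mathbb Z^d)$, where $V$ acts by convolution.

*Step 1: there are only countably many limit operators.* Let $\mathcal X$ be the closure of the set of functions
$$x\mapsto Q(x+k)-n\qquad(k\in\mathbb Z^d,\ n\in\mathbb Z)$$
under pointwise convergence in the one-point compactification $\mathbb Z\cup\{\infty\}$. This space is compact, metrizable and translation invariant.

Each $E\in\mathcal X$ is a limit of functions $Q+\alpha_j$ with $\alpha_j$ affine. Unless $E\equiv\infty$, choose finitely many points that affinely span $\{E\ne\infty\}$. The $\alpha_j$ are eventually independent of $j$ at these points, and hence on their affine hull. So $E$ equals $Q$ plus an affine function on the lattice points of this hull, and equals $\infty$ elsewhere. In particular, $E$ is determined by finitely many integers. Thus $\mathcal X$ is countable, and $|E(x)|\to\infty$ as $|x|\to\infty$.

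For $z\in\mathbb C\setminus\mathbb Z$, put
$$A_E(z)=I+V(E-z)^{-1},\qquad\text{with }1/\infty=0.$$
This is a holomorphic compact perturbation of $I$, invertible for large $|\operatorname{Im}z|$. By the analytic Fredholm theorem, there is a countable set outside which all the $A_E(z)$ are invertible. Fix $x_0\notin\mathbb Z$ so that the line $\operatorname{Re}z=x_0$ avoids this set.

It remains to show that the inverses are uniformly bounded on this line. We follow the argument of Lindner and Seidel [LS] for limit operators.

*Step 2: localization.* For each $\delta>0$ there is $R$ with the following property. For every $A=A_E(z)$ on the line and every $u\ne0$, some lattice cube $K$ of side $R$ satisfies $1_Ku\ne0$ and
$$\frac{\|A1_Ku\|}{\|1_Ku\|}\le\frac{\|Au\|}{\|u\|}+\delta. \tag{11}$$
To see this, sum over all cubes of side $R$. We have $R^{-d}\sum_K\|1_Kg\|^2=\|g\|^2$, and
$$R^{-d}\sum_K\|[1_K,V]g\|^2\le o(1)\|g\|^2\qquad(R\to\infty).$$
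For $V=e^{iv\cdot x}$, the last factor is $O(|v|/R)$. For continuous $V$, the estimate follows by uniform approximation with trigonometric polynomials. Taking $g=(E-z)^{-1}u$ gives, for large $R$,
$$R^{-d}\sum_K\|A1_Ku\|^2\le(\|Au\|+\delta\|u\|)^2,$$
which implies (11).

*Step 3: compactness.* Suppose there are operators $A_n=A_{E_n}(z_n)$ on the line and unit vectors $u_n$ with $\|A_nu_n\|\le2^{-n}$. The $z_n$ are then bounded. Let $R_j$ correspond to $\delta=2^{-j}$.

Apply (11) successively with $R_n,R_{n-1},\dots,R_1$. This gives unit vectors $u_{n,j}$ with nested supports, such that $u_{n,j}$ is supported in a cube of side $R_j$ and
$$\|A_nu_{n,j}\|\le2^{1-j}.$$
Translate so that $0\in\operatorname{supp}u_{n,1}$. For each $j$, all the $u_{n,j}$ are now supported in one finite set.

Along a diagonal subsequence, $E_n\to E$, $z_n\to z$ and $u_{n,j}\to u^j$ for every $j$. Then $\|u^j\|=1$ and $\|A_E(z)u^j\|\le2^{1-j}$. This contradicts the invertibility of $A_E(z)$.

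Finally, $H+V-n-z=A_{Q-n}(z)(H-n-z)$, which proves (10). ∎

### Proof of C(b)

Let $d=3$. Adding a constant, assume that $\widehat V(0)=0$. Let $\Pi_n$ be the orthogonal projection onto $\ker(H-n)$.

For $v\ne0$, the equation $Q(k+v)-Q(k)=i-j$ defines a plane. Any plane contains $O(X)$ lattice points with $Q(k)\le X$, for $X\ge1$. Hence
$$\sum_{1\le n\le X}\|\Pi_{n+i}V\Pi_{n+j}\|_{\rm HS}^2\le C(X+|j|)\|V\|_2^2.$$
Summing with weights $2^{-|i|-|j|}$ gives an infinite set $\mathcal N\subset\mathbb N$ on which
$$\|\Pi_{n+i}V\Pi_{n+j}\|_{\rm HS}^2\le C2^{|i|+|j|}\qquad\text{for all }i,j.$$

For $z\notin\mathbb Z$, put $K_n(z)=V(H-n-z)^{-1}$. Truncating both resolvents to $|H-n|\le J$ changes $K_n(z)^2$ by $O(1/J)$ in norm. The truncated operator has bounded Hilbert–Schmidt norm for $n\in\mathcal N$. So $K_n(z)^2$ can be approximated to any accuracy by operators whose rank is bounded independently of $n\in\mathcal N$.

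Fix a free ultrafilter on $\mathcal N$. The $K_n(z)$ induce a holomorphic family $K(z)$ on the Hilbert space ultrapower, and $K(z)^2$ is compact. By the analytic Fredholm theorem, $I-K(z)^2$ is invertible outside a countable set, and hence so is $I+K(z)$.

Choose a line $\operatorname{Re}z=x_0\notin\mathbb Z$ that avoids this set. Since $K(z)\to0$ at infinity on this line, $I+K(z)$ is bounded below there by some $2c$, with $0<c<\frac12$.

For all $n$ in some member of the ultrafilter, $I+K_n(z)$ is bounded below by $c$ on the whole line. Otherwise, violating points $z_n$, which are necessarily bounded, and violating unit vectors would give a contradiction in the ultrapower.

The operators $I+K_n(z)$ have index zero, so they are invertible. The resolvent of $H+V$ is thus uniformly bounded on infinitely many of the lines $\operatorname{Re}z=x_0+n$. ∎
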